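\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\title[Oscillations for the mean-field random neural network]{Persistent variance oscillations for the mean-field random neural network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We consider the dynamical mean-field equation of the random neural network of Sompolinsky, Crisanti and Sommers. The standard theory assumes that its solution relaxes to a time-translation invariant state. We disprove this stationarity hypothesis within the class of odd increasing sigmoids. There is a smooth sigmoid, arbitrarily $C^1$-close to $\tanh$, for which the population variance oscillates forever by a factor of at least four, for all gains slightly above the transition and all positive initial variances. The phenomenon survives $C^2$-small perturbations of the sigmoid. The proof combines a comparison principle for the Volterra equation of the covariance with a closed integral inequality for the variance.
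\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the following self-consistent equation, which describes a typical unit in a large random neural network (see section \ref{subsec:model}):
\begin{equation}\label{eq:mf}
x'(t)=-x(t)+\eta(t),\qquad \E[\eta(t)\eta(s)]=F(t,s):=g^2\,\E[\phi(x(t))\phi(x(s))].
\end{equation}
Here $g>0$ is the gain, $\eta$ is a centered Gaussian process, and $x(0)$ is a centered Gaussian variable independent of $\eta$. The activation $\phi$ is a \emph{sigmoid}: an odd nondecreasing $C^2$ function with $\phi',\phi''$ bounded, $\phi'(0)=1$ and $\phi(\pm\infty)=\pm1$. The standard example is $\tanh$. The law of $x$ is determined by its covariance $\Delta(t,s)=\E[x(t)x(s)]$, and we call $q(t)=\Delta(t,t)$ the variance. Since $F(t,s)$ is a function of $q(t)$, $q(s)$ and $\Delta(t,s)$, equation \eqref{eq:mf} amounts to the nonlinear Volterra equation
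\begin{equation}\label{eq:volterra}
e^{t+s}\Delta(t,s)=q(0)+\int_0^t\!\!\int_0^s e^{t'+s'}F(t',s')\dd s'\dd t' .
\end{equation}

Since the work of Sompolinsky, Crisanti and Sommers \cite{SCS}, the analysis of \eqref{eq:mf} has started from the \emph{stationarity hypothesis}: $\Delta(t+\tau,t)$ has a limit as $t\to\infty$. Our main result shows that this can fail already at $\tau=0$, and for every initial variance.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are numbers $g_*>1$, $q_*>0$ and a $C^\infty$ sigmoid $\phi_*$, with
\[
\phi_*'>0,\qquad \|\phi_*-\tanh\|_{C^1}\le\delta,\qquad \phi_*=\tanh\ \text{ outside }[-\delta,\delta],
\]
that have the following property. Let $1<g\le g_*$, and let $\phi$ be $\phi_*$ or any other sigmoid satisfying
\begin{equation}\label{eq:nbhd}
\|\phi'-\phi_*'\|_\infty+\|\phi''-\phi_*''\|_\infty\le(g-1)^2 .
\end{equation}
Then there is $T_*<\infty$ such that, for every $q(0)>0$, the solution of \eqref{eq:mf} satisfies:
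\begin{enumerate}[\upshape i)]
\item For all large $t$, the interval $[t,t+T_*]$ contains a time at which $q\ge q_*$ and a time at which $q\le q_*/4$.
\item $\liminf_{t\to\infty}q(t)>0$.
\end{enumerate}
In particular, the solution does not converge to any stationary state.
\end{theorem}

We construct $\phi_*$ in section \ref{sec:construction} and prove the theorem in section \ref{sec:cycle}. Condition \eqref{eq:nbhd} admits real analytic sigmoids: convolve $\phi_*$ with a narrow Gaussian and rescale the argument. We stress that $\phi_*$ is not concave on $(0,\infty)$, and that the theorem does not decide the case $\phi=\tanh$. In our construction $g_*-1$ and $q_*$ are very small, and $T_*$ is very large.

\subsection{Derivation of the model}\label{subsec:model}
The network of \cite{SCS} consists of $n$ units evolving by
\begin{equation}\label{eq:network}
x_i'=-x_i+g\sum_{j=1}^nJ_{ij}\,\phi(x_j),\qquad 1\le i\le n,
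\end{equation}
where the $J_{ij}\sim\mathcal N(0,1/n)$ and $x_i(0)\sim\mathcal N(0,q(0))$ are all independent. As $n\to\infty$, the input to one unit becomes Gaussian, with covariance $g^2$ times the empirical covariance of the outputs. This gives \eqref{eq:mf}. In Appendix \ref{app} we check that \eqref{eq:mf} is well posed, and that $\frac1n\sum_ix_i(t)^2\to q(t)$ in probability, locally uniformly in $t$. Hence a sufficiently large network exhibits, with high probability, any prescribed number of the oscillations in Theorem \ref{thm:main}.

\subsection{Review on related results}
The stationary solutions of the mean-field equation form a one-parameter family, described in \cite{SCS} and in detail in \cite{CS}. For $g>1$ the family contains a covariance that decays to zero, and a stability analysis identifies this chaotic state as the one the network selects. In \cite{CS} the function $\tanh$ serves as a prototype for odd saturating sigmoids, and the initial time is sent to $-\infty$ at the outset. Recent work such as \cite{MRT,YSK} likewise starts from the stationary state.

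On the rigorous side, mean-field limits on bounded time intervals go back to Ben Arous and Guionnet \cite{BG}, and were obtained for noisy neural networks in \cite{MS,CT}. Faugeras, Touboul and Cessac \cite{FTC} proved well-posedness on bounded intervals for a class of noisy models. They emphasized that stationarity is only supposed, and that identifying the stationary state requires a study of the non-stationary equation. Their simulations for $\tanh$ support the prediction of \cite{SCS}.

The shape of the activation is known to affect the transition to chaos \cite{KS}. The result closest to ours is that of Paz\'o \cite{Pazo}, who found that odd sigmoids whose slope has a local minimum at the origin lead to a discontinuous transition. That analysis also takes place among stationary states. Macroscopic oscillations are known in networks with several populations or with delays, where they are driven by nonzero mean couplings \cite{HT,CT}. None of these ingredients is present in \eqref{eq:network}, and we know of no earlier example in which \eqref{eq:mf} fails to become stationary. Continuous time is essential. In the discrete-time network $x(t+1)=gJ\phi(x(t))$, the limiting variance is an orbit of a bounded increasing map, so it always converges.

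\subsection{The mechanism}
The following heuristic picture guides the proof. After rescaling, $\phi_*$ is linear over the relevant range, except for a small wiggle far in the Gaussian tail. The wiggle is felt by a fraction $p(q)\approx e^{-N/q}$ of the units, with $N$ large. It pushes $q$ up to $1$ while the units are almost frozen. The variance then pauses near $1$, chaos develops, and the correlation at lag $\ell$ drops to $(p(1)\ell^2)^{-\gamma/N}$, where $\gamma$ depends on the shape of the wiggle. Over a further time $T$, the dynamics averages over lags of order $\sqrt T$. This lowers $q$ enough to reduce $p(q)$ by the factor $(p(1)T)^{-\gamma}$. If $\gamma>1$, the restoring force is integrable in $T$ and cannot stop the fall. We build a wiggle with $\gamma$ close to $2$.

\subsection{Organization of the paper}
Section \ref{sec:elementary} collects identities and comparison bounds valid for every sigmoid. Section \ref{sec:construction} defines $\phi_*$ and computes its Gaussian averages. Section \ref{sec:cycle} follows the solution through one cycle of growth, decorrelation and collapse. Section \ref{sec:conclusion} lists some remaining questions.

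\section{Elementary properties of the mean-field equation}\label{sec:elementary}

Fix $N>0$. From now on we replace $x$ by $Nx$, so that \eqref{eq:mf} holds with $g\phi$ replaced by
\[
\Phi(x):=gN\phi(x/N).
\]
The symbols $\Delta$, $q$, $F$ refer to the rescaled process. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb P)$. The curve $x$ is $C^3$ in $L^2(\mathbb P)$ by Proposition \ref{prop:wellposed}, and we set
\[
v(t):=\|x'(t)\|^2,\qquad w(t):=\|x''(t)\|^2 .
\]
Let $\E_q$ denote expectation over $x\sim\mathcal N(0,q)$, and define
\[
H(q):=\frac{\E_q\Phi^2}{q}-1,\qquad
\omega(q)^2:=\min_{m\in\mathbb R}\frac{\E_q(\Phi-mx)^2}{q},\qquad
H_-:=H-2\omega^2 .
\]

\begin{lemma}\label{lem:identities}
For every fixed lag $\ell>0$ we have
\begin{align}
q'&=qH(q)-v,\label{eq:q}\\
v'&=\E[(\Phi'(x)^2-1)\,x'^2]-w,\label{eq:v}\\
w'&\le\E[(\Phi'(x)x''+\Phi''(x)x'^2)^2]-w,\label{eq:w}\\
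\tfrac{\mathrm d}{\mathrm dt}\Delta(t,t-\ell)&=(F-\Delta)(t,t-\ell)-\langle x'(t),x'(t-\ell)\rangle .\label{eq:lag}
\end{align}
\end{lemma}

\begin{proof}
The curves $\eta=x'+x$ and $\Phi(x)$ have the same inner products, and so do their derivatives. Expand $\|\eta\|^2$, $\|\eta'\|^2$, $\|\eta''\|^2$ and $\langle\eta(t),\eta(t-\ell)\rangle$. In the third expansion, discard $\|x'''\|^2\ge0$.
\end{proof}

If the variance is regarded as given, \eqref{eq:volterra} lies between two explicitly solvable linear equations. Their solutions involve the Bessel function $I_0(2A)=\sum_{n\ge0}A^{2n}/(n!)^2$, which is comparable to $e^{2A}/\sqrt{1+A}$ for $A\ge0$.

\begin{lemma}\label{lem:comparison}
We have $\Delta>0$, and
\begin{align}
F(t,s)&\le\Big(1+\tfrac12H(q(t))+\tfrac12H(q(s))\Big)\Delta(t,s),\label{eq:Fupper}\\
q(t)&\le q(0)\,e^{-2t}I_0\Big(2\int_0^t\sqrt{1+H(q(s))}\dd s\Big).\label{eq:upper}
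\end{align}
If $H_-(q(s))\ge0$ for all $s\in[t_0,t]$, then
\begin{equation}\label{eq:lower}
q(t)\ge q(t_0)\,e^{-2(t-t_0)}I_0\Big(2\int_{t_0}^t\sqrt{1+H_-(q(s))}\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $\Delta(t,s)\ge0$, then $\E[\Phi(x(s))\mid x(t)]$ is an odd nondecreasing function of $x(t)$, so $F(t,s)\ge0$. By \eqref{eq:volterra}, there is therefore no first square $[0,T]^2$ on which $\Delta$ has a zero. Thus $\Delta>0$ and $F\ge0$.

Expand $\Phi(\sqrt q\,z)=\sqrt q\sum_{n\ge1}m_n(q)h_n(z)$ in orthonormal Hermite polynomials. Then $\omega^2=\sum_{n\ge2}m_n^2$, so $1+H=m_1^2+\omega^2$ and $1+H_-=m_1^2-\omega^2$, and also $m_1>0$. Let $r$ be the correlation of $x(t)$ and $x(s)$, and mark quantities at time $s$ by a tilde. Mehler's formula gives $F=\Delta\sum_nm_n\tilde m_nr^{n-1}$, whence $|F/\Delta-m_1\tilde m_1|\le\omega\tilde\omega$. It follows that
\[
\sqrt{(1+H_-)(1+\tilde H_-)}\le F/\Delta\le\sqrt{(1+H)(1+\tilde H)},
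\]
where the lower bound holds when $H_-,\tilde H_-\ge0$. The upper bound implies \eqref{eq:Fupper}. Inserting it in \eqref{eq:volterra} and iterating produces the series for $I_0$, which proves \eqref{eq:upper}. Finally, since $F\ge0$, for $t,s\ge t_0$ we have
\[
e^{t+s}\Delta(t,s)\ge e^{2t_0}q(t_0)+\int_{t_0}^t\!\int_{t_0}^se^{t'+s'}F(t',s')\dd s'\dd t'.
\]
The same iteration with the lower bound proves \eqref{eq:lower}.
\end{proof}

\section{Construction of the activation function}\label{sec:construction}

We use five parameters, chosen in this order: $L$ large, $\kappa$ small, $b$ small, $a$ small, and $N$ large. We put
\[
\eps:=e^{-N},\qquad g_*:=1+\eps^{10},
\]
and assume $1<g\le g_*$ and \eqref{eq:nbhd} throughout. The positive constants $C,c$ and those implicit in $O(\cdot)$ depend only on $L$ and $\kappa$. Constants $C_b$ may also depend on $b$. \emph{None of them depends on $a$.} The symbol $o(1)$ refers to $N\to\infty$ with $L,\kappa,b,a$ fixed, uniformly in $g$, $\phi$ and $q(0)$. In particular, every fixed power of $N$ equals $\eps^{o(1)}$.

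\subsection{Definition of the sigmoid}
Fix a nonzero $f\in C_c^\infty((0,1))$. For $0<a\le1$ define
\[
\chi(\zeta):=e^{\zeta/2}f(\zeta/L)^6,\qquad
\psi:=(\partial_\zeta-1)\big((\partial_\zeta-1)^2+a\big)\chi .
\]
The sixth power ensures that $\psi^2\le C\chi$. The Laplace transforms are related by
\begin{equation}\label{eq:laplace}
\hat\psi(\lambda)=(\lambda-1)\big((\lambda-1)^2+a\big)\hat\chi(\lambda),\qquad ce^{-L\lambda}\le\hat\chi(\lambda)\le C\quad(\lambda>0).
\end{equation}
Let $A_0:=\int\psi^2e^{-\zeta}\dd\zeta$ and $A_1:=\int\psi'^2e^{-\zeta}\dd\zeta$. Writing $\psi=e^{\zeta/2}u$, we find $A_0=\int u^2$ and $A_1=A_0/4+\int u'^2$. As $L\to\infty$, both $u+(\frac18+\frac a2)f(\zeta/L)^6$ and $u'$ are of order $1/L$, uniformly in $a$. We may therefore fix $L$ so that, for all $a\in(0,1]$,
\begin{equation}\label{eq:gamma}
A_0\ge1.95\cdot2A_1,\qquad c\le A_0,A_1\le C .
\end{equation}

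Next let $\zeta=x^2/2-N$, and define the smooth odd function $\Phi_0(x)=x+\rho(x)$, positive for $x>0$, by
\begin{equation}\label{eq:Phi0}
\Phi_0(x)^2=x^2+2\kappa\,(1+\zeta/N)^{1/2}\,\psi(\zeta).
\end{equation}
The function $\rho$ is supported in $\{0\le\zeta\le L\}$. This set consists of two intervals of length $O(N^{-1/2})$ near $\pm\sqrt{2N}$. For $x>0$, expanding the square root gives
\begin{equation}\label{eq:rho}
\rho=\frac{\kappa\psi(\zeta)}{\sqrt{2N}}\big(1+O(N^{-1})\big),\qquad
\rho'=\kappa\psi'(\zeta)+O(N^{-1}),\qquad
\rho''=O(\sqrt N).
\end{equation}
Take an even smooth cutoff $0\le\chi_1\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\begin{equation}\label{eq:phistar}
\phi_*(x):=\tanh x+\chi_1(N^{1/3}x)\,(x-\tanh x)+N^{-1}\rho(Nx).
\end{equation}
Then $\phi_*=\tanh$ for $|x|\ge2N^{-1/3}$, and $\|\phi_*-\tanh\|_{C^1}\le\kappa\|\psi'\|_\infty+o(1)$. For small $\kappa$ and large $N$, the function $\phi_*$ is thus a sigmoid with the three properties displayed in Theorem \ref{thm:main}.

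Note that $N\phi_*(x/N)=\Phi_0(x)$ for $|x|\le N^{2/3}$. So the remainder $\theta:=\Phi-\Phi_0$ satisfies $|\theta'|+|\theta''|\le C\sqrt N\eps^{10}$ there, and $|\theta'|+|\theta''|\le C$ everywhere. By the Gaussian tail bound, for each fixed $j$ and large $N$,
\begin{equation}\label{eq:theta}
\sup_{0<q\le2}\E_q\big[(\theta^2/q+\theta'^2+\theta''^2)(1+x^2/q)^j\big]\le\eps^{19}.
\end{equation}
By the Cauchy--Schwarz inequality, $\theta$ contributes only $O(\eps^9)$ to the Gaussian averages below.

\subsection{Gaussian averages}
Under $\E_q$, the variable $\zeta$ has density
\begin{equation}\label{eq:density}
p(q)\,e^{-\zeta/q}(1+\zeta/N)^{-1/2},\qquad p(q):=\frac{e^{-N/q}}{\sqrt{\pi Nq}} .
\end{equation}
The function $p$ increases on $(0,2]$. We write $p_1:=p(1)=\eps^{1+o(1)}$. Since $p(1/5)=\eps^{5+o(1)}$, errors of size $\eps^8$ are negligible compared with $p(q)$ when $q\ge1/5$. By \eqref{eq:Phi0} and \eqref{eq:density}, we have the exact formula
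\begin{equation}\label{eq:H0}
H_0(q):=\frac{\E_q\Phi_0^2}{q}-1=\frac{2\kappa}{q}\,p(q)\,\hat\psi(1/q).
\end{equation}
We also need the quantities
\[
W(q):=\frac{\E_q\rho^2}{q},\qquad \Gamma(q):=\E_q[\Phi'^2-1],\qquad R(q):=\frac{\E_q[(\Phi'^2-1)(x^2-q)]}{4q^2}.
\]
Gaussian integration by parts gives $\E_q[x\rho]=q\,\E_q\rho'$, and hence
\begin{equation}\label{eq:stein}
2\,\E_q\rho'=H_0-W.
\end{equation}

\begin{lemma}\label{lem:static}
If $\kappa$ is small and $N$ is large, the following hold.
\begin{enumerate}[\upshape i)]
\item $H(q)\le\eps^8$ for all $q\ge1$, and $H(1+\eps)<0$. For $0<q\le1$,
\begin{equation}\label{eq:Hupper}
H(q)\le C\,\frac{a\,p_1}{N}\,e^{-0.9N(1/q-1)}+\eps^8 .
\end{equation}
For $1/5\le q\le1$, we have $H(q)\ge ca(1-q)p(q)-\eps^8$.
\item For $1/5\le q\le1+\eps$, we have $|H|\le Cp(q)$, $|H'|\le CNp(q)$, and
\begin{gather*}
W=\frac{\kappa^2p(q)}{2Nq}\Big(\int\psi^2e^{-\zeta/q}\dd\zeta+o(1)\Big),\qquad R=\frac{N\Gamma}{2q^2}+O(p(q)),\\
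\Gamma=H+\kappa^2p(q)\Big(\int\psi'^2e^{-\zeta/q}\dd\zeta+o(1)\Big).
\end{gather*}
\item For $1/5\le q\le1/2$, we have $H\ge cp(q)$, $H_-=(1+o(1))H$ and $\Gamma\le1.01H$.
\item For $0<q\le1/2$, we have $H_-\ge g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By \eqref{eq:theta}, $H=H_0+O(\eps^9)$ on $(0,2]$. With $y=N(1/q-1)\ge0$, formulas \eqref{eq:laplace} and \eqref{eq:H0} give
\[
H_0\le Cp_1\Big(1+\frac yN\Big)^{3/2}\frac yN\Big(a+\frac{y^2}{N^2}\Big)e^{-y}\le C(a+N^{-2})\frac{p_1}{N}e^{-0.9y}.
\]
This proves \eqref{eq:Hupper}. The same formulas give the lower bound, as well as $H_0(1+\eps)\le-cap_1\eps$ and $H_0\le0$ on $[1,\infty)$. For $x>0$ we have $0\le\Phi(x)\le g(\Phi_0(x)+(g-1)^2x)$. Hence $1+H\le(1+\eps^9)(1+H_0)$ for every $q$, which covers the range $q\ge1$.

ii) The bounds on $H$ and $H'$ follow from \eqref{eq:H0} and \eqref{eq:theta}, since differentiating $\E_q$ in $q$ inserts the factor $(x^2/q-1)/(2q)$. The formula for $W$ follows from \eqref{eq:rho} and \eqref{eq:density}. So does the formula for $\Gamma$, because $\Gamma=H-W+\E_q\rho'^2+O(\eps^9)$ by \eqref{eq:stein}. For $R$, use that $x^2-q=2N+O(1)$ on the support of $\rho$, which has probability at most $Lp(q)$.

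iii) Here $H_0\ge4\kappa\hat\chi(5)p(q)$, while $\omega^2\le W+O(\eps^9)=o(p(q))$. By ii), $\Gamma-H$ is at most $\kappa^2p(q)$ times a number depending only on $L$. It remains to take $\kappa$ small.

iv) Consider first $g=1$ and $\phi=\phi_*$. Then $\theta$ is supported in $\{|x|\ge N^{2/3}\}$ and $|\theta|\le|x|$. Using $\psi^2\le C\chi$, we get
\begin{align*}
qH_-&\ge qH_0-2\,\E_q\rho^2-3\,\E_q\big[x^2\mathbf 1_{|x|\ge N^{2/3}}\big]\\
&\ge(2\kappa-C/N)\,p(q)\hat\chi(1/q)-Ce^{-N^{4/3}/(4q)}\ \ge\ 0,
\end{align*}
where the last step uses \eqref{eq:laplace}. In general, $1+H_-=2(\E_q\Phi')^2-\E_q\Phi^2/q$ is quadratic in $\Phi$. So \eqref{eq:nbhd} gives $1+H_-\ge g^2(1-C(g-1)^2)\ge g$.
\end{proof}

The next lemma shows that $v$ and $w$ are amplified at the same leading rate $\Gamma$.

\begin{lemma}\label{lem:vw}
While $1/5\le q\le1+\eps$, we have
\begin{equation}\label{eq:v2}
v'=\Gamma v+Rq'^2-w .
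\end{equation}
If in addition $v,w\le N^{-2}$, then, with $p=p(q)$,
\begin{equation}\label{eq:w2}
w'\le(\Gamma+Cp/N)\,w+CNp\,(v^2+N^4p^4).
\end{equation}
\end{lemma}

\begin{proof}
Write $x'=\alpha x+\xi_1$ and $x''=\beta x+\xi_2$, where the Gaussian pair $(\xi_1,\xi_2)$ is independent of $x$. Then
\[
\alpha=\frac{q'}{2q},\qquad\beta=\frac{q''/2-v}{q},\qquad\E\xi_1^2=v-\alpha^2q,\qquad\E\xi_2^2=w-\beta^2q .
\]
Substitution in \eqref{eq:v} gives \eqref{eq:v2}. In \eqref{eq:w} we expand the square and condition on $x$. On the support of $\rho$ we have $|x|+|\Phi''|\le C\sqrt N$, so
\begin{align*}
\E[(\Phi'^2-1)x''^2]&\le\Gamma w+CNp\,\beta^2,\\
|\E[\Phi'\Phi''x''x'^2]|&\le CNp\big(|\beta|(N\alpha^2+v)+|\alpha|\sqrt{vw}\big),\\
\E[\Phi''^2x'^4]&\le CNp\,(N^2\alpha^4+v^2).
\end{align*}
Since $N|\alpha|\sqrt{vw}\le w/N+N(v^2+N^4\alpha^4)$, this yields
\[
w'\le(\Gamma+Cp/N)w+CNp\,(\beta^2+v^2+N^4\alpha^4).
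\]
By \eqref{eq:q}, $|\alpha|\le C(p+v)$. Differentiating \eqref{eq:q}, and using \eqref{eq:v2} and Lemma \ref{lem:static} ii), gives $|\beta|\le C(v+w+Np^2)$. Now \eqref{eq:w2} follows from $N^4v^4\le v^2$ and $Nw^2\le w/N$.
\end{proof}

\section{The oscillation cycle: Growth, decorrelation and collapse}\label{sec:cycle}

By \eqref{eq:q} and Lemma \ref{lem:static} i), once $q\le1+\eps$, this bound holds at all later times.

\subsection{Growth of the variance}
We first show that a low variance is always followed by an almost frozen state with $q$ close to $1$. No information about the earlier history is needed.

\begin{lemma}\label{lem:growth}
Suppose $q(t_0)\le1/5$. Then there is $t_1>t_0$ such that
\begin{equation}\label{eq:t1}
q(t_1)=1-b/N,\qquad v(t_1)=\eps^{2+o(1)},\qquad w(t_1)\le\eps^{4-o(1)} .
\end{equation}
Moreover, $t_1-t_0$ and $\sup_{[t_0,t_1]}1/q$ are bounded in terms of $q(t_0)$, $g$ and the five parameters.
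\end{lemma}

\begin{proof}
\emph{Step 1: reaching $1/2$.} As long as $q\le1/2$, inequality \eqref{eq:lower} and Lemma \ref{lem:static} iv) give
\[
q(t)\ge c\,q(t_0)\,e^{2(\sqrt g-1)(t-t_0)}(1+t-t_0)^{-1/2}.
\]
So $q$ reaches $1/2$ at a first time $s_1>t_0$, and the asserted bounds hold on $[t_0,s_1]$. Let $s_0$ be the last time in $[t_0,s_1]$ with $q=1/5$. Then $q'(s_0)\ge0$, so $v(s_0)\le Cp(1/5)\le\eps^5$ by \eqref{eq:q}.

Put $M:=\int_{s_0}^{s_1}H(q)\dd t$. By \eqref{eq:lower} and Lemma \ref{lem:static} iii),
\[
e^{(1+o(1))M}\le C\sqrt{1+s_1-s_0},\qquad s_1-s_0\le M\eps^{-5-o(1)} .
\]
Therefore $M\le(5/2+o(1))N$.

\emph{Step 2: a time of small velocity.} We claim that $v\le p(q)^{1.1}$ at some $s_2\in[s_0,s_1]$. Suppose not. Then \eqref{eq:q} gives $q'^2\le C(p(q)^{0.9}+v)v$ on $[s_0,s_1]$. As long as $v\le N^{-2}$, equation \eqref{eq:v2} and Lemma \ref{lem:static} yield $v'\le1.02Hv$, and so
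\[
v\le\eps^5e^{1.02M}\le\eps^{2.4}.
\]
Thus $v$ never reaches $N^{-2}$, and $v(s_1)\le\eps^{2.4}<p(1/2)^{1.1}$. This is a contradiction.

\emph{Step 3: monotone growth.} Consider the maximal interval starting at $s_2$ on which $v\le qH/2$ and $q\le1-b/N$. On this interval,
\[
ca(1-q)p(q)\le q'\le Cp(q),\qquad\text{so}\qquad\int p(q)\dd t\le\frac Ca\log\frac Nb .
\]
Hence $\exp(C\int p(q)\dd t)$ is at most a fixed power of $N$. By \eqref{eq:v2}, we have $v'\le Cp(q)v+CNp(q)^3$. As $p(q(t))$ is increasing, Gronwall's inequality gives
\begin{equation}\label{eq:vgrowth}
v(t)\le\eps^{-o(1)}\big(v(s_2)+p(q(t))^2\big),\qquad v(s_2)\le\min\{p(q(t))^{1.1},\eps^{2.2}\}.
\end{equation}
In particular $v=o(qH)$. So the interval ends at a time $t_1\le s_2+\eps^{-6}$ with $q(t_1)=1-b/N$. At this time \eqref{eq:vgrowth} gives $v\le\eps^{2-o(1)}$, and the Cauchy--Schwarz inequality gives $v\ge q'^2/(4q)\ge\eps^{2+o(1)}$.

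\emph{Step 4: the acceleration.} During Step 3, the variance needs a time at least $\eps^{-2+o(1)}$ to cross $[\frac12,\frac12+\frac1N]$. Integrating \eqref{eq:v2} over this crossing and using \eqref{eq:vgrowth} gives $\int w\dd t\le\eps^{2.2-o(1)}$. So $w\le\eps^{4}$ at some time of the crossing. From then until $t_1$, inequality \eqref{eq:w2} gives $w'\le Cp(q)w+p(q)\eps^{4-o(1)}$ as long as $w\le N^{-2}$. Gronwall's inequality shows that $w\le\eps^{4-o(1)}$ throughout.
\end{proof}

\subsection{Decorrelation at almost constant variance}
Define the two rates
\[
\mu:=\kappa^2A_1p_1,\qquad\nu:=\frac{\kappa^2A_0p_1}{2N},\qquad\text{so that}\quad\frac\nu\mu\ge\frac{1.95}N
\]
by \eqref{eq:gamma}. On the strip $S:=[1-2b/N,\,1+\eps]$ we have $p(q)=(1+O(b))p_1$. For small $b$, formula \eqref{eq:H0} and Lemma \ref{lem:static} give, on $S$,
\begin{equation}\label{eq:strip}
|H|\le Cp_1/N,\qquad\Gamma=(1+O(b))\mu,\qquad W=(1+O(b))\nu,\qquad0\le R\le CNp_1 .
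\end{equation}

\begin{lemma}\label{lem:plateau}
Let $b$ be small and let $t_1$ satisfy \eqref{eq:t1}. There is $t_2\in(t_1,t_1+CN/p_1]$ with $v(t_2)=b^2p_1/N$ such that, on $[t_1,t_2]$,
\begin{equation}\label{eq:plateau}
q\in S,\qquad v'\ge\tfrac12\mu v,\qquad w/v\le CNv+\eps^{2-o(1)} .
\end{equation}
Moreover, $v'\le(1+Cb)\mu v$ on the part of $[t_1,t_2]$ where $v\ge\eps^{1.98}$.
\end{lemma}

\begin{proof}
Put $k:=w/v$. Let $[t_1,t_2]$ be the maximal interval on which
\[
v\le b^2p_1/N,\qquad q\ge1-2b/N,\qquad k\le b\mu,\qquad\int_{t_1}^tk\dd s\le1 .
\]
By \eqref{eq:v2} and \eqref{eq:strip}, $v'\ge(\Gamma-k)v\ge\mu v/2$ there. Hence $t_2-t_1\le CN/p_1$ and $\int_{t_1}^tv\dd s\le2v(t)/\mu\le Cb^2/N$. Since $q'\ge-v-\eps^8$ whenever $q\le1$, we get $q\ge1-(b+Cb^2)/N$.

Next, \eqref{eq:w2} and $v\ge v(t_1)=\eps^{2+o(1)}$ give
\[
k'=\frac{w'}v-k\frac{v'}v\le\Big(\frac{Cp_1}N+k\Big)k+CNp_1v+p_1\eps^{2-o(1)} .
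\]
The bracket has integral at most $C$, and $k(t_1)\le\eps^{2-o(1)}$. Therefore $k\le CNv+\eps^{2-o(1)}$. It follows that $k\le Cb^2p_1$ and $\int k\dd s\le Cb^2$. For small $b$, the last three defining conditions thus remain strict, so $v(t_2)=b^2p_1/N$. Finally, $|q'|\le Cp_1/N$. So $Rq'^2=o(p_1v)$ when $v\ge\eps^{1.98}$, and the last assertion follows from \eqref{eq:v2}.
\end{proof}

We now show that correlations at long lags have decayed by time $t_2$. Put $\ell_*:=\eps^{-0.95}$, and note that $p_1\ell_*\le\eps^{0.05}$.

\begin{lemma}\label{lem:decorrelation}
If $b$ is small, then for $t\in[t_2-\ell_*,t_2]$ and $0<\ell\le\ell_*$,
\begin{equation}\label{eq:decorrelation}
\Delta(t,t-\ell)\le(p_1\ell^2)^{-1.9/N}+C_b/N .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta\le1+\eps$ here, we may assume $p_1\ell^2\ge10/b$. Let $t_\ell\in[t_1,t_2]$ be the time at which
\[
v(t_\ell)=\frac b{N\ell^2}\in\big[\eps^{1.91},\,v(t_2)/10\big].
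\]
The upper bound on $v'$ in Lemma \ref{lem:plateau} shows that $t_1+\ell_*\le t_\ell\le t_2-\ell_*$, and that
\begin{equation}\label{eq:duration}
t_2-t_\ell\ge\frac{\log(bp_1\ell^2)}{(1+Cb)\mu}.
\end{equation}
For $t\in[t_\ell,t_2]$, mark quantities at time $t-\ell$ by a tilde, and let $r(t):=\Delta(t,t-\ell)/\sqrt{q\tilde q}$. We have $|q-\tilde q|\le\eps^{0.05}$ because $|q'|\le Cp_1/N$.

\emph{Step 1: the initial separation.} On $[t_\ell-\ell,t_\ell]$, estimate \eqref{eq:plateau} gives $w\le Cb\,v(t_\ell)/\ell^2$. By Taylor's formula,
\[
\|x(t_\ell)-x(t_\ell-\ell)\|\ge(1-C\sqrt b)\,\ell\sqrt{v(t_\ell)}=(1-C\sqrt b)\sqrt{b/N}.
\]
The square of the left side is $(\sqrt q-\sqrt{\tilde q})^2+2\sqrt{q\tilde q}\,(1-r)$. Hence $d:=N(1-r)$ satisfies $d(t_\ell)\ge b/4$.

\emph{Step 2: a differential inequality.} By Gaussian integration by parts and \eqref{eq:stein},
\[
(F-\Delta)(t,t-\ell)=\tfrac12(H+\tilde H-W-\tilde W)\,\Delta(t,t-\ell)+\E[\rho(x)\rho(\tilde x)]+O(\eps^9).
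\]
When we combine this with \eqref{eq:q} and \eqref{eq:lag}, the terms containing $H$ cancel:
\[
r'=-\tfrac12(W+\tilde W)\,r+\frac{\E[\rho(x)\rho(\tilde x)]}{\sqrt{q\tilde q}}+O(v+\eps^9).
\]
Replacing $\tilde x$ by $\sqrt{q/\tilde q}\,\tilde x$ and $\tilde q$ by $q$ changes the right side by at most $p_1\eps^{0.04}$. Also $v\le Cb^2\nu$. Therefore
\begin{equation}\label{eq:r}
r'\le-W(q)\big(r-K_q(r)-Cb^2\big),\qquad K_q(r):=\frac{\E[\rho(X)\rho(Y)]}{\E_q\rho^2},
\end{equation}
where $(X,Y)$ is a centered Gaussian pair with variances $q$ and correlation $r$.

By Mehler's formula, $K_q$ is a probability generating function. So it is increasing and convex on $[0,1]$, with $K_q(1)=1$. Given $X$, the density of $Y$ is at most $C(1-r)^{-1/2}$. Moreover $\int|\rho|\dd x\le C/N$, $\E_q|\rho|\le Cp_1/\sqrt N$ and $\E_q\rho^2\ge cp_1/N$. Hence, for a constant $C_0$ depending only on $L$ and $\kappa$,
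\begin{equation}\label{eq:K}
K_q(r)\le\frac{C_0}{\sqrt d},\qquad\text{and by convexity}\qquad1-K_q(r)\ge\min\Big\{\frac d{8C_0^2},\frac12\Big\}.
\end{equation}

\emph{Step 3: integration.} Let $d_1:=(10C_0/b)^2$. While $b/4\le d\le d_1$, we have $r=1-o(1)$. For small $b$, inequalities \eqref{eq:r} and \eqref{eq:K} then give $d'\ge cbp_1$. So $d\ge d_1$ within a time $C_b/p_1$ after $t_\ell$, unless $t_2$ comes first. When $d\ge d_1$ and $r\ge1/10$, we have $K_q(r)\le br$, and hence $r'\le-(1-Cb)\nu r$. In all cases, for $t\in[t_\ell,t_2]$,
\[
r(t)\le\max\Big\{\tfrac1{10},\ \exp\big(-(1-Cb)\nu\,(t-t_\ell-C_b/p_1)\big)\Big\}.
\]
Take $t\ge t_2-\ell_*$ and use \eqref{eq:duration} together with $\nu/\mu\ge1.95/N$. For small $b$, the exponential is then at most $(p_1\ell^2)^{-1.9/N}e^{C_b/N}$. Since $(p_1\ell^2)^{-1.9/N}\ge e^{-1.71}>1/10$, this proves \eqref{eq:decorrelation}.
\end{proof}

\subsection{Collapse of the variance}
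The parameter $b$ is now fixed. The next proposition determines $a$.

\begin{proposition}\label{prop:collapse}
If $a$ is small, then $q(t_2+\eps^{-1.9})<1/5$.
\end{proposition}

\begin{proof}
Write $h(t):=\max\{H(q(t)),0\}$, and introduce the auxiliary function
\[
Z(t):=\int_{t_2-\ell_*}^th(s)\dd s .
\]
We claim that, for $1/p_1\le T\le\eps^{-1.9}$,
\begin{equation}\label{eq:closed}
q(t_2+T)\le(p_1T)^{-1.88/N}+C_b/N+6Z(t_2+T).
\end{equation}
The argument is in the spirit of Nash's decay estimate \cite{Nash}: a time average of $x$ can barely grow, and the rest of $x$ is dissipated.

Fix $T$, and define $\ell$ by $p_1\ell^2=(p_1T)^{0.99}$. Then $\ell\le\sqrt T\le\ell_*$. Let a bar denote the average over $[t-\ell,t]$, and put $P(t):=\|\bar x(t)\|^2$. Averaging \eqref{eq:decorrelation} over $[t_2-\ell,t_2]^2$ gives
\[
P(t_2)\le P_*:=(p_1T)^{-1.88/N}+C_b/N .
\]
Since $\bar x'+\bar x=\bar\eta$, inequality \eqref{eq:Fupper} and $0<\Delta\le2$ give
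\[
P'\le\|\bar\eta\|^2-P=\frac1{\ell^2}\iint_{[t-\ell,t]^2}(F-\Delta)\le2\bar h .
\]
Thus $P(t)\le P_*+2Z(t)$ for $t\ge t_2$. On the other hand,
\[
\bar q-P=\frac1{2\ell^2}\iint_{[t-\ell,t]^2}\|x(s)-x(s')\|^2\dd s\dd s'\le\frac{\ell^2}2\,\bar v .
\]
Averaging \eqref{eq:q} therefore yields $\bar q'\le2\bar h-2\ell^{-2}(\bar q-P)$. After integration,
\[
\bar q(t_2+T)\le P_*+4Z(t_2+T)+(\bar q(t_2)-P_*)_+\,e^{-2T/\ell^2}.
\]
The last term is at most $\big(\eps+\frac2N\log(p_1T)\big)e^{-2(p_1T)^{0.01}}\le C/N$. Finally $q\le\bar q+2Z$, because $q'\le2h$. This proves \eqref{eq:closed}.

It remains to bound $Z$. Lemma \ref{lem:static} i) gives $h\le Cap_1/N+\eps^8$ at all times, so $Z(t_2+1/p_1)\le Ca/N$. As long as $Z(t_2+T)\le1/N$, estimate \eqref{eq:closed} and $(p_1T)^{-1.88/N}\ge e^{-2}$ imply
\[
N(1/q-1)\ge-N\log q\ge1.88\log(p_1T)-C_b\qquad\text{at time }t_2+T .
\]
By Lemma \ref{lem:static} i) again,
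\[
h(t_2+T)\le C_b\,\frac{a\,p_1}N\,(p_1T)^{-1.69}+\eps^8 .
\]
Integrating in $T$ gives $Z\le C_b\,a/N+\eps^6$. Since $C_b$ does not depend on $a$, we can choose $a$ so that this is less than $1/(2N)$ for large $N$. By continuity, $Z\le1/N$ up to $T=\eps^{-1.9}$. At that time $\log(p_1T)=(0.9-o(1))N$, and \eqref{eq:closed} gives $q\le e^{-1.692}+o(1)<1/5$.
\end{proof}

\subsection{Proof of the main theorem}
We still have to show that every solution enters the cycle.

\begin{lemma}\label{lem:entry}
For every $q(0)>0$ there is a time $t_0$ with $q(t_0)\le1/5$.
\end{lemma}

\begin{proof}
Let $\tau:=\max\{0,\log(\sqrt{q(0)}/N)\}$. We have $|\Phi|\le2N$, and $q(t)\ge q(0)e^{-2t}$ by \eqref{eq:volterra}. Hence $\sqrt{1+H(q(t))}\le2e^{t-\tau}$ for $0\le t<\tau$. Also $H\le\eps$ everywhere, by Lemma \ref{lem:static} i). At $t_0:=\tau+1/\eps$, inequality \eqref{eq:upper} gives
\[
q(t_0)\le N^2e^{-2/\eps}I_0(2/\eps+5)\le CN^2\sqrt\eps\le1/5 .\qedhere
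\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start at the time $t_0$ of Lemma \ref{lem:entry}. By Lemma \ref{lem:growth}, the variance reaches $1-b/N>4/5$ at a time $t_1$. By Lemma \ref{lem:plateau} and Proposition \ref{prop:collapse}, it returns to $1/5$ within a further time $CN/p_1+\eps^{-1.9}$. We restart the argument at the first such return, and repeat. Every cycle after the first starts from $q=1/5$. By Lemma \ref{lem:growth}, these cycles have duration at most a common bound $T_*$, and $q$ has a common positive lower bound on them. Undoing the rescaling $x\mapsto Nx$, we obtain the theorem with $q_*=4/(5N^2)$ and $T_*$ doubled.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a single population with independent centered couplings, no delay and no input can sustain macroscopic oscillations. Stationarity of the mean-field dynamics therefore does not follow from the usual qualitative assumptions on the activation. It does not even follow from $C^1$-closeness to $\tanh$.

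Several questions are not answered here. Does concavity of $\phi$ on $(0,\infty)$ force convergence for every gain? Do the oscillations of Theorem \ref{thm:main} approach a periodic orbit? Do they survive weak additive white noise? The last question needs a different argument, since ours uses the time derivatives of $x$.

\appendix
\section{Well-posedness and the large network limit}\label{app}

We include short proofs of two standard facts in the noiseless setting. Here there is no rescaling, and $\Phi=g\phi$.

\begin{proposition}\label{prop:wellposed}
Equation \eqref{eq:mf} has a solution, which is unique in law and is a $C^3$ curve in $L^2(\mathbb P)$. For the network \eqref{eq:network}, $\frac1n\sum_ix_i(t)x_i(s)\to\Delta(t,s)$ in probability, locally uniformly in $(t,s)$.
\end{proposition}

\begin{proof}
Let $\mathcal H\ni x(0)$ be a separable infinite-dimensional Gaussian Hilbert space. Choose a linear isometry $\mathcal J$ from $L^2(\sigma(\mathcal H))$ into the orthogonal complement of $x(0)$ in $\mathcal H$. The Lipschitz equation $x'=-x+\mathcal J\Phi(x)$ in $\mathcal H$ produces a solution of \eqref{eq:mf}. Conversely, every solution has this form. Indeed, after adding infinitely many independent Gaussian variables, the isometry $\Phi(x(t))\mapsto\eta(t)$ extends to such a $\mathcal J$. All $L^p$ norms with $p<\infty$ are equivalent on $\mathcal H$, so we may differentiate the equation twice, and $x\in C^3$.

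Consider the Euler scheme $x^{k+1}=(1-h)x^k+h\mathcal J\Phi(x^k)$. Its Gram matrix obeys a recursion that does not involve $\mathcal J$, because $\langle\Phi(x^k),\Phi(x^l)\rangle$ is a continuous function of the Gram matrix of $x^k,x^l$. Letting $h\to0$ proves uniqueness in law.

For the network we use Gaussian conditioning, as in \cite{Bolthausen}. Equip $\mathbb R^n$ with the inner product $\frac1nu\cdot u'$, and run a fixed number of Euler steps with $J$ in place of $\mathcal J$. The Gram--Schmidt procedure gives $\Phi(x^k)=\sum_{0\le j\le k}c_{kj}e_j$, with $e_j$ orthonormal and determined by $x^0,Je_0,\dots,Je_{j-1}$. Hence $z_{-1}:=x^0/\sqrt{q(0)}$ and $z_j:=Je_j$ are independent standard Gaussian vectors. We have $x^k=\sum_ja_{kj}z_j$, where the coefficient vectors are bounded and satisfy $a_{k+1}=(1-h)a_k+hc_k$. The law of large numbers holds uniformly over bounded sets of coefficients. With $G$ a standard Gaussian vector, it gives
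\[
c_k\cdot c_l=\E_G[\Phi(a_k\cdot G)\Phi(a_l\cdot G)]+o(1),\qquad\tfrac1nx^k\cdot x^l=a_k\cdot a_l+o(1)
\]
in probability as $n\to\infty$. By induction, the Gram matrix converges to that of the scheme in $\mathcal H$. Finally, $\|J\|\le3$ with probability tending to one. So the discretization error on bounded intervals tends to zero with $h$, uniformly in $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} G. Ben Arous and A. Guionnet, \emph{Large deviations for Langevin spin glass dynamics}, Probab. Theory Related Fields 102 (1995), 455--509.
\bibitem{Bolthausen} E. Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. 325 (2014), 333--366.
\bibitem{CT} T. Cabana and J. Touboul, \emph{Large deviations, dynamics and phase transitions in large stochastic heterogeneous neural networks}, arXiv:1302.6951.
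\bibitem{CS} A. Crisanti and H. Sompolinsky, \emph{Path integral approach to random neural networks}, Phys. Rev. E 98 (2018), 062120.
\bibitem{FTC} O. Faugeras, J. Touboul and B. Cessac, \emph{A constructive mean-field analysis of multi-population neural networks with random synaptic weights and stochastic inputs}, Front. Comput. Neurosci. 3 (2009), 1.
\bibitem{HT} G. Hermann and J. Touboul, \emph{Heterogeneous connections induce oscillations in large-scale networks}, Phys. Rev. Lett. 109 (2012), 018702.
\bibitem{KS} J. Kadmon and H. Sompolinsky, \emph{Transition to chaos in random neuronal networks}, Phys. Rev. X 5 (2015), 041030.
\bibitem{MRT} G. Mato, F. Rigatuso and G. Torroba, \emph{Dynamics of random recurrent neural networks: colored noise and sublinear activations}, arXiv:2610.31575.
\bibitem{MS} O. Moynot and M. Samuelides, \emph{Large deviations and mean-field theory for asymmetric random recurrent neural networks}, Probab. Theory Related Fields 123 (2002), 41--75.
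\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem{Pazo} D. Paz\'o, \emph{Discontinuous transition to chaos in a canonical random neural network}, arXiv:2405.14607.
\bibitem{SCS} H. Sompolinsky, A. Crisanti and H.-J. Sommers, \emph{Chaos in random neural networks}, Phys. Rev. Lett. 61 (1988), 259--262.
\bibitem{YSK} A. Yadav, V. Shaidurov and J. Kadmon, \emph{Predictable mean-field chaos in random recurrent neural networks}, arXiv:2606.08805.
\end{thebibliography}

\end{document}
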